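\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rec}{rec}

\begin{document}

\title{Polyhedrality of lattice-free closures:\\ three facets and no more}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the triangle closure of any rational polyhedron, with any number
of integer and continuous variables, is a rational polyhedron. Equivalently,
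the cuts coming from lattice-free sets with at most three facets are finitely
generated. The number three is optimal: for every $k \geq 4$, we exhibit a
rational polyhedron whose closure under lattice-free sets with at most $k$
facets is not even semialgebraic.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns cutting planes in mixed-integer programming. Let
$P \subseteq \RR^n \times \RR^d$ be a rational polyhedron, of whose coordinates
the first $n$ are required to be integers. If $U \subseteq \RR^n$ is an open
convex set containing no lattice point, then $U \times \RR^d$ may be removed
from $P$ without losing a feasible point. Doing so for all $U$ defined by $k$
strict affine inequalities gives the \emph{$k$-facet closure}
\[
P_k = \bigcap_U \overline{\conv}\bigl(P \setminus (U \times \RR^d)\bigr).
\]
Our goal is to decide for which $k$ this infinite intersection is always a
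polyhedron. The answer is that it is so exactly for $k \leq 3$.

\subsection{The polyhedrality problem}

The set $P_2$ is the split closure, which is a rational polyhedron by a theorem
of Cook, Kannan, and Schrijver \cite{cks}. The set $P_3$ is the \emph{triangle
closure}: it suffices to take for $U$ the splits and the pullbacks of
lattice-free triangles along integral affine maps $\RR^n \to \RR^2$. Triangle
cuts came to prominence through \cite{alww}, and their closure was studied in
\cite{bbcm}. Basu, Hildebrand, and K\"oppe \cite{bhk} describe its polyhedrality
as a standing open problem. They solve it for the continuous corner relaxation
with two rows, that is, for $n=2$ and
$P = \{(f + \sum_j s_j r_j,\, s) : s \in \RR^d_{\geq 0}\}$.

Two kinds of general finiteness theorems are available. Those of Andersen,
Louveaux, and Weismantel \cite{alw} and Averkov \cite{averkov} require a bound
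on the widths of $U$ in the directions of its integral facet normals, and
triangles admit no such bound. Those of Dash, G\"unl\"uk, and Mor\'an
\cite{dgm-cross, dgm-lattice} cover cross cuts and lattice cuts. These families
contain many triangle cuts, but finite generation does not pass to subfamilies.
As far as we know, neither $P_3$ for general $P$ nor the corresponding question
for $k \geq 4$ has been settled before.

\subsection{Three facets versus four}

We show in Theorem~\ref{T:three} that $P_3$ is always a rational polyhedron. By
induction on faces, the problem reduces to a sequence of triangles whose width
is bounded in a fixed integral direction. Such a triangle may protrude from a
split on both sides, and the two protrusions are linked by a common edge. The
resulting conditions on a cut are bilinear in the second integral coordinate and
in the Farkas multipliers. We replace them by linear conditions, apply Meyer's
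theorem, and then repair the finitely many generators. The repair costs a fixed
multiple of the smaller protrusion, and the original cuts have enough slack to
pay for it.

The induction on faces follows a pattern familiar from \cite{ddv} and
\cite{dgm-cross}. We also use the fact that integral affine functions become
monotone, after passing to a subsequence, at any finite set of rational points.
This form of Dickson's lemma was applied to cutting planes in \cite{averkov},
and to the polyhedrality of convex functions in \cite[\S 2.4]{kedlaya}.

With a fourth facet, the slack can be taken away. We show in
Theorem~\ref{T:four} that for every $k \geq 4$ there is a translated rational
cone $P \subset \RR^{k-1} \times \RR^3$ for which $P_k$ is not semialgebraic. In
particular, the closure under lattice-free simplices fails to be polyhedral in
every dimension at least $3$.

\subsection{Structure of the paper}

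In Section~\ref{sec:cuts}, we set up a homogeneous language for cuts and record
two finiteness principles.

In Section~\ref{sec:cyclic}, we replace lattice-free sets with three facets by a
single type of disjunction.

In Section~\ref{sec:three}, we prove that the triangle closure is a polyhedron.

In Section~\ref{sec:four}, we construct the counterexamples for $k \geq 4$. This
section depends only on Definition~\ref{D:cut}.

\begin{notation}
Throughout, $P \subseteq \RR^n \times \RR^d$ is a nonempty rational polyhedron.
Subsets of $\RR^n$ and functions on $\RR^n$ are pulled back to
$\RR^n \times \RR^d$ without change of notation. An \emph{integral form} is an
affine function on $\RR^n$ with integer coefficients and integer constant term.
We write $\rec$ for the recession cone.
\end{notation}

\section{Some properties of cuts}
\label{sec:cuts}

The material in this section is standard polyhedral theory.

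\subsection{Cuts and disjunctions}

\begin{defn} \label{D:cut}
Let $V$ be the space of affine functions on $\aff(P)$. The \emph{cap} of
$g \in V$ is the convex set $K(g) = \{p \in P : g(p) > 0\}$. A tuple
$(\ell_1, \dots, \ell_k)$ of affine functions on $\RR^n$ is \emph{lattice-free}
if $\min_s \ell_s \leq 0$ at every point of $\ZZ^n$. We call $g$ a
\emph{$k$-cut} if all members of some lattice-free $k$-tuple are positive on
$K(g)$. Every $g$ with empty cap is a $k$-cut. By the separation theorem,
\[
P_k = \{p \in \aff(P) : g(p) \leq 0 \mbox{ for all $k$-cuts $g$}\}.
\]
\end{defn}

\begin{defn}
Embed $P$ in the dual space $V^*$ by evaluation, and let $C$ be the closed cone
which it generates. This is a rational polyhedral cone spanning $V^*$, and we
view elements of $V$ as linear forms on $C$. Write $e \in V$ for the constant
function $1$. Then $C \cap \{e = 1\} = P$, and $C_\infty = C \cap \{e=0\}$ is
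the recession cone of $P$. We call $g \in V$ \emph{bounded} if it is bounded
above on $P$, or equivalently if $g \leq 0$ on $C_\infty$.

Let $\Lambda \subset V$ be the group of restrictions of integral forms. It is
finitely generated and consists of rational elements, so it is discrete.
\end{defn}

\begin{lemma} \label{L:farkas}
Let $g \in V$ be bounded.
\begin{enumerate}
\item[(a)] Let $h_1, \dots, h_r$ be affine functions. Then $K(g)$ misses the set
$\{h_1 \leq 0, \dots, h_r \leq 0\}$ if and only if $g \leq \sum_j \mu_j h_j$ on
$C$ for some $\mu_1, \dots, \mu_r \geq 0$.
\item[(b)] If $K(g)$ misses $k$ polyhedra in $\RR^n$ which together cover
$\ZZ^n$, then $g$ is a $k$-cut.
\end{enumerate}
\end{lemma}
\begin{proof}
If $K(g)$ misses the set in (a), then $g \leq 0$ on the cone
$C \cap \{h_1 \leq 0, \dots, h_r \leq 0\}$: by rescaling where $e > 0$, and by
boundedness where $e=0$. Farkas's lemma gives the $\mu_j$. The converse is
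clear. For (b), apply (a) to each of the polyhedra. The $k$ resulting functions
$\sum_j \mu_j h_j$ form a lattice-free tuple and are positive on $K(g)$.
\end{proof}

\subsection{Two finiteness principles}

\begin{defn}
A subset of $V$ is \emph{finitely covered} if it lies in the convex cone
generated by finitely many rational bounded $3$-cuts.
\end{defn}

\begin{lemma} \label{L:sequences}
If every sequence of bounded $3$-cuts has a finitely covered subsequence, then
the set of all bounded $3$-cuts is finitely covered.
\end{lemma}
\begin{proof}
Enumerate the rational bounded $3$-cuts, and let $Q_t$ be the cone generated by
the first $t$ of them. If the conclusion fails, there is a bounded $3$-cut
$g_t \notin Q_t$ for each $t$. No subsequence of $(g_t)$ is finitely covered.
\end{proof}

The second principle is Meyer's theorem \cite{meyer}, whose proof we recall.

\begin{lemma} \label{L:meyer}
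Let $\Pi \subseteq \RR^a \times \RR^b$ be a rational polyhedron, and put
$\Pi_I = \Pi \cap (\ZZ^a \times \RR^b)$. Then
$\Pi_I \subseteq \conv(A) + \rec(\Pi)$ for some finite set $A$ of rational
points of $\Pi_I$.
\end{lemma}
\begin{proof}
Write $\Pi = \Pi' + \cone(\rho_1, \dots, \rho_r)$, with $\Pi'$ a rational
polytope and the $\rho_j$ integral. Every point of $\Pi_I$ is a nonnegative
integer combination of the $\rho_j$ plus a point of
$\Pi_I \cap (\Pi' + \sum_j [0,1]\rho_j)$. The latter set is a finite union of
rational polytopes; take for $A$ the set of their vertices.
\end{proof}

\section{Triangles and cyclic disjunctions}
\label{sec:cyclic}

In this section, indices are taken modulo $3$.

\subsection{A normal form}

\begin{defn}
Let $\lambda_1, \lambda_2, \lambda_3$ be integral forms with sum $1$. The
associated \emph{cyclic disjunction} consists of the three polyhedra
\[
D_i = \{\lambda_i \geq 1, \ \lambda_{i+1} \leq 0\} \qquad (i = 1,2,3).
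\]
They cover $\ZZ^n$, because three integers with sum $1$ are neither all positive
nor all nonpositive. A set \emph{avoids} the disjunction if it misses each $D_i$.
\end{defn}

The next lemma repackages the known description of lattice-free triangles
\cite{hurkens, dey-wolsey}. Compare also the crooked cross disjunctions of
\cite{ddg}.

\begin{lemma} \label{L:triangle}
Every open triangle $T \subset \RR^2$ disjoint from $\ZZ^2$ avoids a cyclic
disjunction.
\end{lemma}
\begin{proof}
Write $T = \{\ell_1, \ell_2, \ell_3 > 0\}$. The open wedge
$\{\ell_2, \ell_3 > 0\}$ contains lattice points, and $\ell_1$ attains a
nonpositive maximum on them. Subtract this maximum from $\ell_1$, then do the
same with $\ell_2$ and with $\ell_3$. This enlarges $T$, keeps it disjoint from
$\ZZ^2$, and provides lattice points $v_i$ with $\ell_i(v_i) = 0$ and
$\ell_j(v_i) > 0$ for $j \neq i$. The $v_i$ are not collinear, and all other
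points of their convex hull lie in $T$. They therefore span a unimodular
triangle, whose barycentric coordinates $\lambda_i$ are integral forms. After
rescaling the $\ell_i$, we have
\[
\ell_i = a_i \lambda_{i+1} + \lambda_{i+2}
= (a_i - 1)\lambda_{i+1} + (1 - \lambda_i) \qquad (a_i > 0).
\]
If all $a_i \geq 1$, then $\ell_i \leq 0$ on $D_i$ and we are done. If all
$a_i \leq 1$, reverse the cyclic order.

At the lattice point where $\lambda_{j-1} = -1$ and
$\lambda_j = \lambda_{j+1} = 1$, the functions $\ell_{j-1}, \ell_j, \ell_{j+1}$
take the values $a_{j-1} + 1$, $a_j - 1$, $1 - a_{j+1}$. Hence we never have
$a_j > 1 > a_{j+1}$. Up to rotation, the only case left is $a_1 < 1$, $a_2 > 1$,
$a_3 = 1$. Choose the integer $m$ with $m < 1/a_1 \leq m+1$, and replace
$\lambda_1, \lambda_2$ by $\lambda_1 - m\lambda_3$, $\lambda_2 + m\lambda_3$.
The new coefficients are $(1/a_1 - m)^{-1}$, $a_2 + m$, and $1$, which are all
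at least $1$.
\end{proof}

To pass to $\RR^n$, we use a theorem of Lov\'asz \cite{lovasz}, proved in
detail in \cite{bccz}: every nonempty open convex set disjoint from $\ZZ^n$ is
contained in a set $B + L$ with no interior lattice point, where $B$ is a
polytope and $L$ is a rational linear subspace.

\begin{prop} \label{P:normal form}
Let $g$ be a $3$-cut with nonempty cap.
\begin{enumerate}
\item[(a)] The cap $K(g)$ avoids a cyclic disjunction.
\item[(b)] Either $g$ is bounded, or $e$ is a $3$-cut.
\end{enumerate}
\end{prop}
\begin{proof}
Let $U = \{\ell_1, \ell_2, \ell_3 > 0\}$ contain $K(g)$ and miss $\ZZ^n$, and
choose $B + L \supseteq U$ as above. Then $\rec(U) \subseteq L \neq \RR^n$. So
the linear parts of the $\ell_s$ are dependent, and their common kernel is a
subspace of $L$ of codimension at most $2$ in $\RR^n$.

If $L$ has codimension $2$, then $U$ is the pullback of a lattice-free open
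triangle in $\RR^n/L$, and (a) follows from Lemma~\ref{L:triangle}. If $L$ has
codimension $1$, we may enlarge $U$ to a split $\{0 < x < 1\}$ with $x$ an
integral form. This avoids the cyclic disjunction associated to $(x, 1-x, 0)$.

In both cases, we now have $\rec(U) = L$. If $g$ is unbounded, it increases
along some $r \in \rec(P)$. For any $p \in P$, we then have $p + sr \in U$ for
all large $s$. So $r$ projects into $L$, whence $p \in U$. Thus $P \subseteq U$,
which proves (b).
\end{proof}

\subsection{A direction of bounded width}

\begin{lemma} \label{L:width}
If a convex set $K$ avoids a cyclic disjunction, then after a rotation of the
indices we have $|\lambda_1| < 2$ on $K$.
\end{lemma}
\begin{proof}
At a point of $K$ with $\lambda_i \geq 1$, we have $\lambda_{i+1} > 0$, hence
$\lambda_{i+2} < 0$, hence $\lambda_{i+1} < 1$. Suppose $p, q \in K$ satisfy
$\lambda_i(p) \geq 2$ and $\lambda_{i+1}(q) \geq 2$. Then
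$\lambda_{i+1}(p) > 0$, $\lambda_{i+2}(p) < -1$, and $\lambda_{i+2}(q) < 1$, so
the midpoint of $p$ and $q$ lies in $D_{i+1}$. This is impossible, so after a
rotation we have $\lambda_1, \lambda_2 < 2$ on $K$. Finally, $\lambda_1 > 0$
where $\lambda_3 \geq 1$, and $\lambda_1 = 1 - \lambda_2 - \lambda_3 > -2$
elsewhere on $K$.
\end{proof}

\section{Polyhedrality of the triangle closure}
\label{sec:three}

We verify the hypothesis of Lemma~\ref{L:sequences} for two kinds of sequences,
then show that these are enough.

\subsection{Sequences with a fixed direction}

\begin{prop} \label{P:fixed}
Let $x, y_1, y_2, \dots$ be integral forms. For each $t$, let $g_t \in V$ be
bounded, with nonempty cap avoiding the cyclic disjunction associated to
$(x, 1 - x - y_t, y_t)$. Then $(g_t)$ has a finitely covered subsequence.
\end{prop}
\begin{proof}
Put
\[
C_0 = C \cap \{x \leq 0\}, \quad C_1 = C \cap \{x \geq e\}, \qquad
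m_0(y) = e - y, \quad m_1(y) = e - x - y.
\]
The cyclic disjunction associated to $(x, 1-x-y, y)$ consists of the sets
\[
\{x \geq 1, \ m_1(y) \leq 0\}, \qquad \{y \leq 0, \ x + y \leq 0\}, \qquad
\{x \leq 0, \ m_0(y) \leq 0\}.
\]
It is avoided by $K(g)$ whenever there exist $\epsilon \in [0,1]$ and
$\eta_0, \eta_1 \geq 0$ with
\begin{equation} \label{eq:valid}
g \leq y + \epsilon x \mbox{ on } C, \qquad
g \leq \eta_i m_i(y) \mbox{ on } C_i \quad (i = 0,1).
\end{equation}
Conversely, by Lemma~\ref{L:farkas}(a), we may rescale $g_t$ so that
\eqref{eq:valid} holds for some
$(g_t, y_t, \epsilon_t, \eta_{t,0}, \eta_{t,1})$. (The multipliers of $y_t$ and
$x + y_t$ cannot both vanish, since the cap is nonempty.)

\medskip\noindent
\emph{Step 1: choice of a subsequence.}
Choose a finite set $G_i$ of generators of $C_i$ on which $\Lambda$ takes
integer values. If $c \in G_i$ and $g_t(c) > 0$, then $m_i(y_t)(c)$ is a
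positive integer, and so
\[
g_t(c) \leq y_t(c) + |x(c)| \leq e(c) + 2|x(c)|.
\]
Only such $c$ impose positive lower bounds on $\eta_{t,i}$. Taking $\eta_{t,i}$
minimal, we therefore have $\eta_{t,i} \leq H$ for an integer $H$ independent of
$t$.

Pass to a subsequence along which, for each $c \in G_0 \cup G_1$, the integers
$y_t(c)$ are constant, strictly increasing, or strictly decreasing. Call $c$
\emph{flat}, \emph{rising}, or \emph{falling} accordingly. After discarding
finitely many terms, we may assume that
\begin{equation} \label{eq:rising}
y_t(c) \geq e(c) + |x(c)| \qquad \mbox{for all $t$ and all rising $c$.}
\end{equation}
In particular, $m_i(y_t)(c) \leq 0$ for such $c$.

The slack $\sigma_t = y_t + \epsilon_t x - g_t$ is nonnegative on $C$. Pass to a
further subsequence along which $\sigma_t(c)$ either is bounded or tends to
$+\infty$, for each $c$ in a finite generating set of $C$. The same dichotomy
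then holds for every $c \in C$. The $c$ for which $\sigma_t(c)$ is bounded form
a face of $C$. Choose a rational $h \in V$ which is nonnegative on $C$ and
vanishes there exactly on this face. If $c$ is rising, then $g_t(c) \leq 0$ and
$y_t(c) \to +\infty$, so
\begin{equation} \label{eq:h}
h(c) > 0 \qquad \mbox{for all rising $c$.}
\end{equation}

\medskip\noindent
\emph{Step 2: a linear relaxation.}
Let $\Pi$ be the rational polyhedron of all
\[
(g, y, \epsilon, \eta_0, \eta_1) \in
V \times (\Lambda \otimes \RR) \times [0,1] \times [0,H]^2
\]
satisfying the following conditions.
\begin{enumerate}
\item[(i)] We have $g \leq 0$ on $C_\infty$.
\item[(ii)] We have $y(c) = y_1(c)$ for $c$ flat, $y(c) \geq y_1(c)$ for $c$
rising, and $y(c) \leq y_1(c)$ for $c$ falling.
\item[(iii)] We have $g \leq y + \epsilon x$ on $C$.
\item[(iv)] We have $g \leq \eta_i m_i(y_1)$ on $C_i$ for $i = 0,1$.
\end{enumerate}
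Note that (iv) involves the fixed form $y_1$ in place of $y$, and so is linear.
By Lemma~\ref{L:meyer}, there is a finite set $A$ of rational points of $\Pi$
with $y \in \Lambda$, such that every point of $\Pi$ with $y \in \Lambda$ lies
in $\conv(A) + \rec(\Pi)$. We attach rational bounded $3$-cuts to these data,
using Lemma~\ref{L:farkas}(b) each time.

First, an element of $\rec(\Pi)$ has $\eta_0 = \eta_1 = 0$. Its first component
is thus bounded, with cap missing $\{x \leq 0\}$ and $\{x \geq 1\}$, and so is a
$3$-cut.

Second, suppose $(g, y, \epsilon, \eta_0, \eta_1) \in A$ has $\eta_0 = 0$. We
have $g \leq y_1 + \epsilon x$ on $C_1$: this holds at flat and falling
generators by (ii) and (iii), and at rising generators because
$g(c) \leq 0 \leq y_1(c) + \epsilon x(c)$ by (iv) and \eqref{eq:rising}. Hence
$K(g)$ misses the three polyhedra
\[
\{x \leq 0\}, \qquad \{x \geq 1, \ m_1(y_1) \leq 0\}, \qquad
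\{x \geq 1, \ y_1 + \epsilon x \leq 0\}.
\]
These cover $\ZZ^n$, so $g$ is a $3$-cut. If $\eta_1 = 0$, the same argument
applies with the polyhedra $\{x \geq 1\}$, $\{x \leq 0,\ m_0(y_1) \leq 0\}$, and
$\{x \leq 0,\ y_1 + \epsilon x \leq 0\}$.

Third, let $A^+$ be the set of points of $A$ with $\eta_0, \eta_1 > 0$. Fix an
integer $N > 0$ so large that $(g - Nh, y, \epsilon, \eta_0, \eta_1)$ satisfies
\eqref{eq:valid} for every point of $A^+$. This is possible because $h \geq 0$
on $C$, because $m_i(y) \geq m_i(y_1)$ at flat and falling generators, and
because of \eqref{eq:h}. Then $g - Nh$ is a bounded $3$-cut.

Let $Q$ be the cone generated by the first components of finitely many rational
generators of $\rec(\Pi)$, by the cuts $g$ coming from $A \setminus A^+$, by the
cuts $g - Nh$ coming from $A^+$, and by $-h$. It remains to show that
$g_t \in Q$ for large $t$.

\medskip\noindent
\emph{Step 3: using the slack.}
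Choose $\delta > 0$ such that $\eta_0, \eta_1 \geq \delta$ on $A^+$, and put
\[
\delta_t = \min\{\eta_{t,0}, \eta_{t,1}\}/\delta, \qquad
g'_t = g_t + N \delta_t h.
\]
We claim that $(g'_t, y_t, \epsilon_t, \eta_{t,0}, \eta_{t,1}) \in \Pi$ for
large $t$. Condition (ii) is clear. Condition (iii) holds because $\delta_t$ is
bounded, while $\sigma_t(c) \to +\infty$ at each generator $c$ of $C$ with
$h(c) > 0$.

Since $C_\infty \subseteq C_0 \cup C_1$, the cone $C_\infty$ is generated by the
elements of $G_0 \cup G_1$ which it contains. So (i) and (iv) can be checked on
the $c \in G_i$. If $c$ is flat and $h(c) = 0$, they follow from the boundedness
of $g_t$ and from \eqref{eq:valid}. For any other $c \in G_i$ and any $R > 0$,
we have
\begin{equation} \label{eq:slack}
g_t(c) \leq -R \eta_{t,i} \qquad \mbox{for $t$ sufficiently large.}
\end{equation}
Indeed, if $c$ is rising, this holds because $m_i(y_t)(c) \to -\infty$. If $c$
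is falling, or is flat with $h(c) > 0$, it holds because
$g_t(c) = y_t(c) + \epsilon_t x(c) - \sigma_t(c) \to -\infty$ and
$\eta_{t,i} \leq H$. As $\delta_t \leq \eta_{t,i}/\delta$, taking $R$ large in
\eqref{eq:slack} yields
$g'_t(c) \leq \min\{0, \eta_{t,i} m_i(y_1)(c)\}$. This proves the claim.

Write the point just constructed as $\sum_{a \in A} \theta_a a + \rho$, where
the $\theta_a$ are convex coefficients and $\rho \in \rec(\Pi)$. Let $g_a$ and
$g_\rho$ denote first components, and put $\theta = \sum_{a \in A^+} \theta_a$.
Comparing the last two components gives $\eta_{t,i} \geq \delta\theta$ for
$i=0,1$, that is, $\theta \leq \delta_t$. Consequently
\[
g_t = \sum_{a \in A \setminus A^+} \theta_a g_a
+ \sum_{a \in A^+} \theta_a (g_a - Nh) + g_\rho + N(\delta_t - \theta)(-h)
\]
belongs to $Q$.
\end{proof}

\subsection{Sequences with a trivial limit}

\begin{prop} \label{P:trivial}
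Suppose that for each nonempty proper face of $P$, the set of its bounded
$3$-cuts is finitely covered. Let $g_t$ be bounded $3$-cuts of $P$ converging to
a nonzero $g \in V$ with empty cap. Then $(g_t)$ has a finitely covered
subsequence.
\end{prop}
\begin{proof}
The set $F = C \cap \{g = 0\}$ is a proper face of $C$. Write it as
$C \cap \{h = 0\}$, with $h$ rational and nonnegative on $C$.

Suppose first that $F \not\subseteq C_\infty$. Then $F$ is the cone attached to
the nonempty proper face $P' = P \cap \{h=0\}$. Choose rational
$q_1, \dots, q_r \in V$ whose restrictions to $P'$ are bounded $3$-cuts which
generate all the others. By Lemma~\ref{L:farkas}(a), for each $j$ there is a
lattice-free triple $(\ell_s)$ with $q_j \leq \ell_s$ on $F$ for $s = 1,2,3$.
For a large integer $N$, we see by checking on generators that
$q_j - Nh \leq \ell_s$ on $C$ and $q_j - Nh \leq 0$ on $C_\infty$. So we may
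assume that the $q_j$ are bounded $3$-cuts of $P$. If instead
$F \subseteq C_\infty$, put $r = 0$.

Let $Q$ be the cone generated by the $q_j$ and by the forms which are
nonpositive on $C$. It is finitely covered, and its polar is the polyhedral cone
$C' = C \cap \{q_1 \leq 0, \dots, q_r \leq 0\}$. Let $c$ run over a finite
generating set of $C'$. If $c \in F$, then $g_t(c) \leq 0$ for all $t$, by the
choice of the $q_j$ in the first case and by boundedness in the second. If
$c \notin F$, then $g(c) < 0$, so $g_t(c) < 0$ for large $t$. Hence for large
$t$ we have $g_t \leq 0$ on $C'$, which means that $g_t \in Q$.
\end{proof}

\subsection{The finiteness theorem}

\begin{theorem} \label{T:three}
For every nonempty rational polyhedron $P \subseteq \RR^n \times \RR^d$, the set
of bounded $3$-cuts is finitely covered. Consequently, the triangle closure
$P_3$ is a rational polyhedron, defined in $\aff(P)$ by finitely many $3$-cuts.
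\end{theorem}
\begin{proof}
We induct on $\dim(P)$ and apply Lemma~\ref{L:sequences}. Let $(g_t)$ be a
sequence of bounded $3$-cuts, which we may take to be nonzero. After rescaling
and passing to a subsequence, $g_t$ converges to some $g \neq 0$. If $K(g)$ is
empty, apply Proposition~\ref{P:trivial}.

Otherwise, $K(g)$ contains a finite set $\Delta$ which affinely spans $\aff(P)$,
and we may assume that $\Delta \subseteq K(g_t)$ for all $t$. By
Proposition~\ref{P:normal form}(a) and Lemma~\ref{L:width}, $K(g_t)$ avoids the
cyclic disjunction associated to some $(x_t, 1 - x_t - y_t, y_t)$ with
$|x_t| < 2$ on $\Delta$. Since $\Lambda$ is discrete, the restriction of $x_t$
to $\aff(P)$ is constant along a subsequence. Replacing the $x_t$ by a single
integral form with this restriction changes nothing on $P$, and
Proposition~\ref{P:fixed} applies.

This proves the first assertion. The second follows because $P_3$ is defined by
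the bounded $3$-cuts alone, by Proposition~\ref{P:normal form}(b).
\end{proof}

\section{Four facets are too many}
\label{sec:four}

Fix $k \geq 4$ and put $n = k-1$. We construct a polyhedron $P$ such that a
planar section of the cone of inequalities valid for $P_k$ has infinitely many
vertices on a hyperbola.

\subsection{A family of cuts}

\begin{defn} \label{D:example}
Use coordinates $x, y, z, u_1, \dots, u_{k-4}$ on $\RR^n$. A triple denotes a
point with $u = 0$, and $\bu_i$ denotes the unit vector in the direction $u_i$.
Put $f = (1, \frac12, 0)$ and $a = (1,1,1)$. Let $E_0$ consist of
\begin{itemize}
\item the four \emph{corners} $(0,0,0)$, $(1,0,0)$, $(0,0,1)$, $(1,0,1)$;
\item the points $a$, $(\frac12, \frac32, 1)$, $(\frac32, \frac12, 1)$,
$(1,1,2)$, $(1,1,-1)$ of the plane $x + y = 2$;
\item for each $i$, the points $f + \bu_i$, $a - \bu_i$, and
$a - \bu_i \pm \frac14 v$, where $v$ runs over the coordinate unit vectors other
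than $\bu_i$.
\end{itemize}
Put
\[
E_1 = \{(0,0,\tfrac12), \ (1,0,\tfrac12), \ (\tfrac12,0,1)\}, \qquad
E_2 = \{(0,0,-1)\}.
\]
Add three continuous coordinates $w_0, w_1, w_2$. Put $\hat f = (f;0,0,0)$, and
for $p$ in $E_0$, $E_1$, $E_2$ respectively put $\hat p = (p;1,0,0)$,
$(p;1,1,0)$, $(p;1,0,1)$. Define
\[
P = \hat f + \cone\{\hat p - \hat f : p \in E_0 \cup E_1 \cup E_2\}, \qquad
g_{\alpha,\beta} = 1 - w_0 + \beta w_1 - \alpha w_2.
\]
Thus $g_{\alpha,\beta}$ equals $1$ at $\hat f$, and equals $0$, $\beta$,
$-\alpha$ at the lifts of $E_0$, $E_1$, $E_2$. The lattice points of $E_0$
affinely span $\RR^n$, so $P$ has full dimension. The vectors $p - f$ for
$p \in E_0$ generate $\RR^n$ as a cone.
\end{defn}

\begin{lemma} \label{L:lower}
For each integer $t \geq 1$, the function $g_{\alpha,\beta}$ with $\alpha = 2/t$
and $\beta = 1/(5t+2)$ is a $k$-cut.
\end{lemma}
\begin{proof}
Consider the integral forms
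\begin{align*}
\ell_1 &= z + ty, & \ell_2 &= 1 - z + t(3x - y), \\
\ell_3 &= 1 - z + t(1 - x + y), & \ell_4 &= 2 - x - y.
\end{align*}
Their values at $f$ are $t/2$, $1 + 5t/2$, $1 + t/2$, and $1/2$. Suppose all
four are positive at a point of $\ZZ^3$. Then
$\ell_1 + \ell_2 = 1 + 3tx \geq 2$ gives $x \geq 1$, and
$\ell_1 + \ell_3 = 1 + t(1 - x + 2y) \geq 2$ gives $y \geq 1$. This contradicts
$\ell_4 > 0$.

We claim that the $k$ functions
\begin{equation} \label{eq:tuple}
\frac{\ell_s}{\ell_s(f)} - \sum_i u_i \quad (s = 1, \dots, 4), \qquad
1 + u_i \quad (i = 1, \dots, k-4)
\end{equation}
form a lattice-free tuple. At a lattice point where all are positive, we have
$u_i \geq 0$ for all $i$, and $u \neq 0$ by the above. Hence $\ell_s > \ell_s(f)$
for all $s$. This is impossible, because $2\ell_1 + \ell_2 + \ell_3 + 2t\ell_4$
is constant.

Direct substitution shows the following.
\begin{itemize}
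\item Each $\ell_s$ is nonnegative at the nine points of $E_0$ with $u=0$.
\item We have $\ell_s/\ell_s(f) \geq -1/2$ at the points
$a - \bu_i \pm \frac14 v$, where $\sum_j u_j \leq -3/4$.
\item On $E_1$ we have $\ell_s \geq 1/2$, and hence
$\ell_s/\ell_s(f) \geq \beta$.
\item On $E_2$ we have $\ell_1/\ell_1(f) = -\alpha$, and the other $\ell_s$ are
positive.
\end{itemize}
The functions \eqref{eq:tuple} are also nonnegative at $f + \bu_i$ and
$a - \bu_i$. So each of them equals $g_{\alpha,\beta}$ at $\hat f$ and is at
least $g_{\alpha,\beta}$ at every $\hat p$. It is therefore at least
$g_{\alpha,\beta}$ on all of $P$.
\end{proof}

\subsection{Optimality of the family}

\begin{lemma} \label{L:upper}
Suppose that $g_{\alpha,\beta}$ is a $k$-cut. Then $\alpha \geq 0$ and
$\beta \leq \alpha/(2\alpha + 10)$. If equality holds in the second inequality,
then either $\alpha = 0$ or $2/\alpha$ is an integer.
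\end{lemma}
\begin{proof}
Since $(0,0,-1)$ is a lattice point, we have $\alpha \geq 0$. We may thus assume
$\beta > 0$. Take a lattice-free $k$-tuple which is positive on the cap. Its
members are positive at $f$ and on $E_1$, and are nonnegative on $E_0$. So each
lattice point of $E_0$ is a zero of some member.

A member vanishing at $a - \bu_i$ is nonnegative at the points
$a - \bu_i \pm \frac14 v$, so it is a positive multiple of $1 + u_i$. This
accounts for $k-4$ members, all of them positive where $u=0$. We restrict the
other four to $u = 0$, where they form a lattice-free tuple. By the same
reasoning, one of them vanishes on the plane $x + y = 2$, and so may be taken to
be $\ell_4 = 2 - x - y$. This function is positive at the corners.

Each corner is therefore a zero of one of the remaining three functions. The
midpoint of any two corners lies in $\conv(E_1)$, except for the pair $(0,0,0)$,
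$(1,0,0)$. So only this pair can consist of zeros of one function, and it must
do so. Using positivity on $E_1$ to normalize the coefficients of $z$, we may
write the three functions as
\[
\ell_1 = z + ty, \qquad \ell_2 = 1 - z + bx - cy, \qquad
\ell_3 = 1 - z + b'(1-x) + c'y
\]
with real coefficients. Evaluating $\ell_1$ at $f$ gives $t > 0$. Evaluating
$\ell_2$ at $(\frac12, \frac32, 1)$ gives $b \geq 3c$. Evaluating $\ell_3$ at
$(0,0,1)$ and at $a$ gives $b', c' \geq 0$.

At the lattice point $(0, 1, 1 - \lceil t \rceil)$, the functions
$\ell_1, \ell_3, \ell_4$ are all positive. Hence $\ell_2 \leq 0$ there, which
says that $c \geq \lceil t \rceil$. It follows that
\[
\ell_2(f) = 1 + b - c/2 \geq 1 + 5\lceil t \rceil/2.
\]

If $\ell_s(p) < \ell_s(f)$, then the ray from $\hat f$ through $\hat p$ contains
a zero of $\ell_s$, and $g_{\alpha,\beta} \leq 0$ at that zero. This means that
$g_{\alpha,\beta}(\hat p) \leq \ell_s(p)/\ell_s(f)$. Applying this to $\ell_1$
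at $(0,0,-1)$ and to $\ell_2$ at $(0,0,\frac12)$, we get $\alpha \geq 2/t$ and
\[
\beta \leq \frac{1}{5\lceil t \rceil + 2} \leq \frac{1}{10/\alpha + 2}
= \frac{\alpha}{2\alpha + 10}.
\]
Equality forces $2/\alpha = \lceil t \rceil$.
\end{proof}

We must also rule out inequalities which arise only as limits of cuts.

\begin{lemma} \label{L:closed}
Every $k$-cut is nonincreasing in each direction of $\rec(P)$. Every affine
function which is nonpositive on $P_k$ is a finite sum of $k$-cuts.
\end{lemma}
\begin{proof}
The convex set $P_k$ contains all points of $P$ lying over $\ZZ^n$. Since
$\rec(P)$ is rational, $P_k$ contains $\hat a + \rec(P)$. This gives the first
assertion, and shows that $P_k$ has an interior point $q$.

We claim that the set of $k$-cuts is closed. Let $g$ be a limit of $k$-cuts
$g_j$. If $g(\hat f) \leq 0$, then $K(g)$ is empty. Otherwise, for large $j$ the
projection of $K(g_j)$ to $\RR^n$ contains a fixed ball around $f$. Normalize
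the members of the corresponding lattice-free tuples to equal $1$ at $f$. They
are then bounded, so a subsequence converges to a lattice-free tuple $(\ell_s)$
with $\ell_s(f) = 1$ and $\ell_s \geq 0$ on $K(g)$. Every point of $K(g)$ other
than $\hat f$ lies strictly between $\hat f$ and another point of $K(g)$. So
$\ell_s > 0$ on $K(g)$, proving the claim.

Every nonzero $k$-cut is negative at $q$, and those with $g(q) = -1$ form a
compact set. Hence the convex cone generated by the $k$-cuts is closed. It
contains the constant $-1$ and defines the nonempty set $P_k$. By the separation
theorem, it contains every affine function which is nonpositive on $P_k$.
\end{proof}

\subsection{Failure of polyhedrality}

\begin{theorem} \label{T:four}
Let $k \geq 4$, and let $P \subset \RR^{k-1} \times \RR^3$ be the rational
polyhedron of Definition~\ref{D:example}. Then $P_k$ is not semialgebraic. In
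particular, it is not a polyhedron.
\end{theorem}
\begin{proof}
The function $\phi(\alpha) = \alpha/(2\alpha+10)$ is strictly increasing and
strictly concave on $[0, \infty)$. Put
\[
Z = \{\alpha > 0 : g_{\alpha, \phi(\alpha)} \leq 0 \mbox{ on } P_k\}.
\]
We show that $Z = \{2/t : t = 1, 2, \dots\}$. This set is not semialgebraic, so
neither is $P_k$, by the Tarski--Seidenberg theorem.

One inclusion is Lemma~\ref{L:lower}. For the other, take $\alpha \in Z$, and
use Lemma~\ref{L:closed} to write $g_{\alpha,\phi(\alpha)}$ as a sum of $k$-cuts
$g_j$. For each lattice point $p \in E_0$, the numbers $g_j(\hat p)$ are
nonpositive with sum zero, so they all vanish. As these $p$ affinely span
$\RR^n$, we have
\[
g_j = c_j(1 - w_0) + \beta_j w_1 - \alpha_j w_2, \qquad \sum_j c_j = 1.
\]
Here $\alpha_j \geq 0$, because $(0,0,-1)$ is a lattice point. Since $g_j$ is
nonincreasing along the rays of $P$, we have $c_j \geq 0$, and $\beta_j \leq 0$
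if $c_j = 0$.

Thus $(\alpha, \phi(\alpha))$ is a convex combination of the points
$(\alpha_j/c_j, \beta_j/c_j)$ with $c_j > 0$, plus a vector in
$\RR_{\geq 0} \times \RR_{\leq 0}$. By Lemma~\ref{L:upper}, these points lie on
or below the graph of $\phi$. By strict concavity and monotonicity, they all
equal $(\alpha, \phi(\alpha))$. So $g_{\alpha,\phi(\alpha)}$ is itself a
$k$-cut, and $2/\alpha$ is an integer by Lemma~\ref{L:upper}.
\end{proof}

\begin{remark}
The example relies on the fact that the three points of $E_1$ share one
continuous variable. We do not know whether $P_k$ can fail to be a polyhedron
when $d=0$, or when $P$ is a continuous corner relaxation, in which each ray has
its own variable. Also, the proof of Theorem~\ref{T:three} gives no bound on the
number of facets of $P_3$, whereas \cite{bhk} gives a polynomial bound for the
two-row corner relaxation.
\end{remark}

\begin{thebibliography}{99}

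\bibitem{alw}
K. Andersen, Q. Louveaux, and R. Weismantel, An analysis of mixed integer linear
sets based on lattice point free convex sets, \textit{Math. Oper. Res.}
\textbf{35} (2010), 233--256.

\bibitem{alww}
K. Andersen, Q. Louveaux, R. Weismantel, and L.A. Wolsey, Inequalities from two
rows of a simplex tableau, in \textit{Integer programming and combinatorial
optimization}, Lecture Notes in Comput. Sci. 4513, Springer, 2007, 1--15.

\bibitem{averkov}
G. Averkov, On finitely generated closures in the theory of cutting planes,
\textit{Discrete Optim.} \textbf{9} (2012), 209--215.

\bibitem{bbcm}
A. Basu, P. Bonami, G. Cornu\'ejols, and F. Margot, On the relative strength of
split, triangle and quadrilateral cuts, \textit{Math. Program.} \textbf{126}
(2011), 281--314.

\bibitem{bccz}
A. Basu, M. Conforti, G. Cornu\'ejols, and G. Zambelli, Maximal lattice-free
convex sets in linear subspaces, \textit{Math. Oper. Res.} \textbf{35} (2010),
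704--720.

\bibitem{bhk}
A. Basu, R. Hildebrand, and M. K\"oppe, The triangle closure is a polyhedron,
\textit{Math. Program.} \textbf{145} (2014), 19--58.

\bibitem{cks}
W. Cook, R. Kannan, and A. Schrijver, Chv\'atal closures for mixed integer
programming problems, \textit{Math. Program.} \textbf{47} (1990), 155--174.

\bibitem{ddv}
D. Dadush, S.S. Dey, and J.P. Vielma, On the Chv\'atal--Gomory closure of a
compact convex set, \textit{Math. Program.} \textbf{145} (2014), 327--348.

\bibitem{ddg}
S. Dash, S.S. Dey, and O. G\"unl\"uk, Two dimensional lattice-free cuts and
asymmetric disjunctions for mixed-integer polyhedra, \textit{Math. Program.}
\textbf{135} (2012), 221--254.

\bibitem{dgm-cross}
S. Dash, O. G\"unl\"uk, and D.A. Mor\'an R., On the polyhedrality of cross and
quadrilateral closures, \textit{Math. Program.} \textbf{160} (2016), 245--270.

\bibitem{dgm-lattice}
S. Dash, O. G\"unl\"uk, and D.A. Mor\'an R., Lattice closures of polyhedra,
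\textit{Math. Program.} \textbf{181} (2020), 119--147.

\bibitem{dey-wolsey}
S.S. Dey and L.A. Wolsey, Two row mixed-integer cuts via lifting,
\textit{Math. Program.} \textbf{124} (2010), 143--174.

\bibitem{hurkens}
C.A.J. Hurkens, Blowing up convex sets in the plane, \textit{Linear Algebra
Appl.} \textbf{134} (1990), 121--128.

\bibitem{kedlaya}
K.S. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals, III:
Local semistable reduction at monomial valuations, \textit{Compos. Math.}
\textbf{145} (2009), 143--172.

\bibitem{lovasz}
L. Lov\'asz, Geometry of numbers and integer programming, in
\textit{Mathematical programming: recent developments and applications}, Kluwer,
1989, 177--201.

\bibitem{meyer}
R.R. Meyer, On the existence of optimal solutions to integer and mixed-integer
programming problems, \textit{Math. Program.} \textbf{7} (1974), 223--235.

\end{thebibliography}
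\end{document}
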